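\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Trace stability with a constant of optimal order]
{Stability for the Sobolev Trace Inequality\\ with a Constant of Optimal Order}
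\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and $1<p<n$. We show that the deficit in the sharp Sobolev trace inequality lies between $c/n$ and $1$ times the Bregman distance of the $p$-energy to the trace bubbles. The constant $c$ depends only on a compact subinterval of $(1,\infty)$ containing $p$. Consequently, the gradient stability estimate of Ma, Zhang and Zhou holds with a relative constant of order $1/n$, which is optimal. It also holds in the plane, and it does not degenerate as $p\uparrow n$. The proof rests on a dimension-free gap above the symmetry modes of the linearized Steklov problem.
\end{abstract}
\maketitle

\section{Introduction}

A stability theorem for a sharp inequality involves a distance to the extremals, an exponent and a constant. For the Sobolev trace inequality, Ma, Zhang and Zhou \cite{MZZ} found the optimal exponent for the gradient distance when $n\ge3$. Their constant comes from compactness. Here we determine its order in every dimension $n\ge2$, for a stronger distance which also bounds the deficit from above.

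\subsection{The whole-space model and earlier stability results}
Bianchi and Egnell \cite{BE} proved stability for the Sobolev inequality on $\R^n$ when $p=2$, answering a question of Brezis and Lieb \cite{BL}. For $p\ne2$, after the works \cite{CFMP,FN,Ne}, Figalli and Zhang \cite{FZ} obtained gradient stability with the optimal exponent $\max\{2,p\}$. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} showed that for $p=2$ the best stability constant has order $1/n$. Zhou and Zou \cite{ZZ} recently extended this to each fixed $p>1$.

\subsection{The trace problem and the main results}
Let $n\ge2$, $1<p<n$ and $p_*=\frac{(n-1)p}{n-p}$. Write $\|\nabla u\|_p$ for the norm in $L^p(\R^n_+)$ and $\|u\|_{p_*}$ for the norm of the trace in $L^{p_*}(\partial\R^n_+)$. Let $\dot W^{1,p}$ be the completion of $C_c^\infty(\overline{\R^n_+})$ under $\|\nabla u\|_p$. The sharp trace inequality \cite{Es,Na,MN} states that, with $S=S(n,p)$,
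\begin{equation}\label{trace}
 \cD(u):=\|\nabla u\|_p^p-S^p\|u\|_{p_*}^p\ge0 .
\end{equation}
Equality holds exactly on the set $\cM$ of trace bubbles
\[
 a\bigl(|y-y_0|^2+(t+s)^2\bigr)^{-\frac{n-p}{2(p-1)}},\qquad a\in\R,\ s>0,\ y_0\in\R^{n-1}.
\]
For $u$ with nonzero trace put
\[
 \delta_{\rm T}(u)=\frac{\|\nabla u\|_p}{\|u\|_{p_*}}-S,\qquad
 d_{\rm T}(u)=\inf_{v\in\cM}\frac{\|\nabla(u-v)\|_p}{\|\nabla u\|_p}.
\]
Ho \cite{Ho} proved stability for $p=2$. In that case a constant of order $1/n$ follows from the fractional estimate of Chen, Lu and Tang \cite{CLT} and the reduction in \cite{ZZZ}. The main theorem of \cite{MZZ} is
\begin{equation}\label{old}
 \delta_{\rm T}(u)\ge c(n,p)\,d_{\rm T}(u)^{\max\{2,p\}}\qquad(n\ge3,\ 1<p<n),
\end{equation}
and Yu and Zhou \cite{YZ} proved a counterpart for critical points. To our knowledge, no quantitative lower bound for $c(n,p)$ was known when $p\ne2$.

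Define
\[
 \G(X,Y)=|X+Y|^p-|X|^p-p|X|^{p-2}X\cdot Y,\qquad
 \cB(u)=\inf_{v\in\cM}\int_{\R^n_+}\G(\nabla v,\nabla u-\nabla v).
\]

\begin{theorem}\label{main}
For every compact interval $I\subset(1,\infty)$ there is $c=c(I)>0$ such that, for all $p\in I$, all integers $n>p$ and all $u\in\dot W^{1,p}$,
\begin{equation}\label{twosided}
 \frac cn\,\cB(u)\le\cD(u)\le\cB(u).
\end{equation}
\end{theorem}

\begin{theorem}\label{grad}
Let $\mathsf C(n,p)$ be the largest constant such that
\[
 \delta_{\rm T}(u)\ge\mathsf C(n,p)\,S\,d_{\rm T}(u)^{\max\{2,p\}}
\]
for all $u\in\dot W^{1,p}$ with nonzero trace. Then, for $p\in I$ and all integers $n>p$,
\[
 \frac{c(I)}n\le\mathsf C(n,p)\le\frac{4(p-1)}{p(n-1)} .
\]
\end{theorem}

\begin{remark}
The lower bound in Theorem~\ref{grad} is deduced from \eqref{twosided}, so the order $1/n$ is optimal in both theorems. By the right-hand inequality in \eqref{twosided}, the deficit controls no quantity larger than a multiple of $\cB$. Both theorems include $n=2$, and both are uniform as $p\uparrow n$, where $p_*\to\infty$.

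The upper bound shows that uniformity fails as $p\downarrow1$. We do not determine the rate there, the behavior as $p\to\infty$, or the exact value of the best constant.
\end{remark}

\subsection{Main difficulties and new ideas}
We follow the local-to-global scheme of \cite{DEFFL}. As in that paper, we split a perturbation according to its size and treat sign changes last. The ground-state representation \eqref{rep} and the function $J$ in \eqref{JB} are the trace counterparts of those in \cite{ZZ}. The nearest bubble is chosen as in \cite{FZ}.

\smallskip\noindent\textbf{The first difficulty: the size of the spectral gap.}
The linearized problem does not separate in all variables, and \cite{MZZ} shows only that the gap is positive. We linearize the tensor identity used to classify critical points \cite{SZ,CFR,Zh}. Its boundary term is estimated by a Pohozaev identity, a tool also used in \cite{MZZ,Zh}. This gives a gap independent of $n$.

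\smallskip\noindent\textbf{The second difficulty: large gradients.}
The energy is not quadratic where the gradient of the perturbation is large. We smooth the perturbation at relative scale $1/n$ in each coordinate. This removes large gradients and almost does not increase a convex minorant of the energy.

\smallskip\noindent\textbf{The third difficulty: passing to a global estimate.}
In place of the rearrangements in \cite{DEFFL,ZZ}, we use Ekeland's principle and Zhou's classification of positive critical points, stated as Theorem~\ref{zhou}. Compactness is used only to produce an eigenfunction and a critical point, and the constant $c(I)$ does not depend on it.

\subsection{Outline of the proof}
Section~\ref{s2} sets up the weighted problem, and Section~\ref{s3} proves the uniform spectral gap. Section~\ref{s4} proves stability in a neighborhood of the bubbles of uniform size. Section~\ref{s5} completes the proofs.

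\section{The weighted problem}\label{s2}

\subsection{Basic setting}
Fix $I$, and let $p\in I$ and $n>p$. The constants $c,C$, and those implied by $\asymp$ and $O(\cdot)$, depend only on $I$. Other dependences are indicated. Set
\[
 q=\frac p{p-1},\qquad \alpha=\frac{n-p}{p-1},\qquad m=n+\alpha=(n-1)q=\alpha p_*,\qquad
 \kappa=1-\frac p{p_*}=\frac{p-1}{n-1}=\frac pm .
\]
Then $m\asymp\alpha+1\asymp\kappa^{-1}\asymp n$. With $V(X)=|X|^{p/2-1}X$, we have the standard estimates
\begin{equation}\label{G1}
 \G(X,Y)\asymp(|X|+|Y|)^{p-2}|Y|^2\asymp|V(X+Y)-V(X)|^2 .
\end{equation}
They involve only two vectors, so they do not depend on $n$. They give
$Y\cdot\nabla_Y\G(X,Y)=\G(X,Y)+\G(X+Y,-Y)\le N\G(X,Y)$
for some $N=N(I)\ge\max\{2,p\}$. Hence
\begin{equation}\label{G2}
 \G(X,kY)\le k^N\G(X,Y)\qquad(k\ge1).
\end{equation}
Put $\bar p=\max\{N+1,\,8(\max I)^2\}$. Since $n-p=(n-1)p/p_*$,
\begin{equation}\label{near}
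 p_*>\bar p\quad\Longrightarrow\quad p_*\ge2p,\quad n\le2p,\quad n-p\le\tfrac14 .
\end{equation}

Let $w$ range over the positive bubbles with $\|w\|_{p_*}=1$, and define
\[
 \Pi(u)=\sup_w\Bigl|\int_{\partial\R^n_+}u\,w^{p_*-1}\Bigr|\le\|u\|_{p_*}.
\]
By the Euler--Lagrange equation of $w$,
\[
 \int\G(a\nabla w,\nabla u-a\nabla w)=\|\nabla u\|_p^p+S^p\Bigl((p-1)|a|^p-p|a|^{p-2}a\int_{\partial\R^n_+}u\,w^{p_*-1}\Bigr).
\]
The minimum over $a$ is attained at $a=\int uw^{p_*-1}$. Therefore
\begin{equation}\label{BPi}
 \cB(u)=\|\nabla u\|_p^p-S^p\Pi(u)^p=\cD(u)+S^p\bigl(\|u\|_{p_*}^p-\Pi(u)^p\bigr).
\end{equation}
This proves the right-hand inequality in \eqref{twosided}.

\subsection{The ground-state representation}
From now on we translate the half-space to $H=\{z=(y,z_n):z_n>1\}$. Write $r=|z|$ and $\hat z=z/r$, so that $U=r^{-\alpha}$ is a bubble. Put
\[
 Z=\int_{\partial H}r^{-m}dy,\qquad d\mu=Z^{-1}r^{-m}dy\ \text{ on }\partial H,\qquad d\nu=Z^{-1}r^{-m}dz\ \text{ on }H,
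\]
and let $\|\cdot\|_{s,\mu}$ be the norm of $L^s(\mu)$. If $M>n$ and $g,r\nabla g\in L^1(H,r^{-M})$, the divergence theorem gives
\begin{equation}\label{ray}
 \int_{\partial H}g\,r^{-M}=\int_H\bigl((M-n)g-z\cdot\nabla g\bigr)r^{-M}.
\end{equation}
In particular $\nu(H)=1/\alpha$, $\|\nabla U\|_p^p=\alpha^{p-1}Z$ and $S^p=\alpha^{p-1}Z^\kappa$.

Call $f$ \emph{admissible} if $Uf\in\dot W^{1,p}$. By Hardy's inequality, this is equivalent to $f,r\nabla f\in L^p(\nu)$. Thus a Lipschitz function of an admissible function is admissible. For admissible $f\ge0$ set
\[
 \cE(f)=\kappa^{-2}\int\G\Bigl(f\hat z,-\frac r\alpha\nabla f\Bigr)d\nu,\qquad
 \cF(f)=\frac{p_*}{p\kappa}\bigl(\|f\|_{p_*,\mu}^p-\|f\|_{p,\mu}^p\bigr).
\]
We have $\nabla(Uf)=-|\nabla U|(f\hat z-\frac r\alpha\nabla f)$ and $|\nabla U|^p=\alpha^pr^{-m}$. Applying \eqref{ray} to $f^p$ gives
\begin{equation}\label{rep}
 \cE(f)-\cF(f)=\frac{p_*}{p\kappa}\,\frac{\cD(Uf)}{\|\nabla U\|_p^p}\ge0 .
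\end{equation}

\subsection{The linearized problem}
Let $A=\mathrm{Id}+(p-2)\hat z\otimes\hat z$ and $|\xi|_A^2=A\xi\cdot\xi$. Define
\[
 \cQ(\phi)=\int r^2|\nabla\phi|_A^2\,d\nu\qquad\text{on}\quad\cH=\{\phi:\ \phi,\ r\nabla\phi\in L^2(\nu)\}.
\]
The space $C_c^\infty(\overline H)$ is dense in $\cH$. By \eqref{ray}, $(\cQ(\phi)+\|\phi\|_{2,\mu}^2)^{1/2}$ is an equivalent norm on $\cH$ for fixed $n,p$. Expanding \eqref{rep} to second order at $f=1$ yields
\begin{equation}\label{second}
 \cQ(\phi)\ge p\operatorname{Var}_\mu(\phi).
\end{equation}
The associated Steklov problem is
\begin{equation}\label{stek}
 \dv(r^{2-m}A\nabla\phi)=0\ \text{ in }H,\qquad -r^2(A\nabla\phi)_n=\lambda\phi\ \text{ on }\partial H .
\end{equation}
For $a\in\R^n$ we have $r^2A\nabla(a\cdot z/r^2)=a-p(a\cdot z/r^2)z$. It follows that $Y_a=a\cdot z/r^2-a_n/p$ solves \eqref{stek} with $\lambda=p$. Constants solve it with $\lambda=0$. Let $\cT$ be the span of $1$ and the $Y_a$, so that $U\cT$ is the tangent space of $\cM$ at $U$. Let $\sP$ be the $L^2(\mu)$-orthogonal projection onto $\cT$. Since $\cT$ consists of bounded functions, $\sP$ extends to $L^1(\mu)$.

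The next lemma collects weighted inequalities of a known type; compare \cite{BoL}.

\begin{lemma}\label{weights}
{\rm(a)} If $M\ge m+\frac12$ and $g,r\nabla g\in L^2(H,r^{-M})$, there is a constant $g_0$ with
\[
 n\int_H(g-g_0)^2r^{-M}+\int_{\partial H}(g-g_0)^2r^{-M}\le C\int_H|\nabla g|^2r^{2-M}.
\]
{\rm(b)} If $g\in\cH$, then $\int r^{1/2}g^2d\mu\le C(\cQ(g)+\|g\|_{2,\mu}^2)$.
\end{lemma}

\begin{proof}
We have $M-n\ge cn$. Identity \eqref{ray} for $g^2$ and Young's inequality give
\begin{equation}\label{hardy}
 n\int_Hg^2r^{-M}\le C\int_{\partial H}g^2r^{-M}+C\int_H|\nabla g|^2r^{2-M}.
\end{equation}
Apply \eqref{second} with the exponent $\tilde p\in(1,p)$ defined by $(n-1)\tilde p/(\tilde p-1)=M$. The corresponding matrix $A$ is at most $\tilde p\,\mathrm{Id}$. This bounds the boundary term in (a), and \eqref{hardy} then bounds the other term.

For $b\in\{\frac12,1\}$, integrating $-\partial_n(r^{b-m}g^2)$ over $H$ gives
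\begin{equation}\label{tr}
 \int_{\partial H}r^{b-m}g^2\le\int_Hr^{b-1-m}\bigl((m+1)g^2+r^2|\nabla g|^2\bigr).
\end{equation}
Part (b) follows from the case $b=\frac12$ and \eqref{hardy} with $M=m+\frac12$.
\end{proof}

\begin{lemma}\label{moments}
Let $\ell=\min\{p,2\}$ if $p_*\le\bar p$, and $\ell=1$ otherwise. Then $\|\sP g\|_{2,\mu}\le C\|g\|_{\ell,\mu}$.
\end{lemma}

\begin{proof}
The measure $\mu$ is the law of $y=\Xi/\chi$. Here $\Xi$ is a standard Gaussian vector in $\R^{n-1}$, and $\chi^2$ is an independent chi-square variable with $\alpha+1$ degrees of freedom. The variable $R^2=|\Xi|^2+\chi^2$ is chi-square with $m$ degrees of freedom and is independent of $y$. For $a=(a',a_n)$,
\[
 R^2Y_a=(a'\cdot\Xi)\chi+a_n\bigl(\chi^2/q-|\Xi|^2/p\bigr).
\]
The two terms are centered and orthogonal. For $2\le s\le\max\{2,q\}$, the $L^s$ norm of their sum is $\asymp\sqrt n|a|$, and that of $R^2$ is $\asymp n$. Hence $\|Y_a\|_{s,\mu}\asymp|a|/\sqrt n$. Also $|Y_a|\le2|a|$, and $n\le C$ when $p_*>\bar p$. In both cases $\|Y\|_{\ell',\mu}\le C\|Y\|_{2,\mu}$ on $\cT$, where $\ell'$ is the conjugate exponent. The claim follows by duality.
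\end{proof}

\begin{theorem}[Uniform spectral gap]\label{gap}
There is $\gamma=\gamma(I)\in(0,\frac18]$ such that
\[
 \cQ(\phi)\ge(1+8\gamma)\,p\,\|\phi-\sP\phi\|_{2,\mu}^2\qquad\text{for all }\phi\in\cH.
\]
\end{theorem}

\section{Proof of the uniform spectral gap}\label{s3}

Since $\cT$ is spanned by eigenfunctions, $\cQ(\phi)=\cQ(\sP\phi)+\cQ(\phi-\sP\phi)$. It therefore suffices to show that
\[
 \lambda:=\inf\{\cQ(\phi):\ \sP\phi=0,\ \|\phi\|_{2,\mu}=1\}\ge p+c .
\]
By \eqref{second} we have $\lambda\ge p$, and we may assume $\lambda\le2p$.

\smallskip\noindent\textbf{Step 1: an eigenfunction.}
Lemma~\ref{weights}(b) and the local compactness of traces show that the trace map $\cH\to L^2(\mu)$ is compact. The infimum is thus attained by some $\phi$. This function solves \eqref{stek} and is smooth on $\overline H$.

Rescale the sets $H\cap\{R<r<2R\}$ to unit size. The matrix $r^{2-m}A$ is homogeneous, the boundary stays flat, and the Robin coefficient becomes of order $1/R$. Interior and boundary $H^k$ estimates, summed over dyadic $R$, give $r^kD^k\phi\in L^2(\nu)$ for every $k$. By \eqref{tr} with $b=1$, also $r^{k+1/2}D^k\phi\in L^2(\mu)$. These bounds depend on $n$ and $p$. We use them only to know that the integrals below converge, and that the errors from cutting off at $r\sim R$ vanish as $R\to\infty$.

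\smallskip\noindent\textbf{Step 2: a Pohozaev identity.}
Let $e=r^{2-m}|\nabla\phi|_A^2$. By homogeneity and \eqref{stek}, the field $ez-2r^{2-m}(z\cdot\nabla\phi)A\nabla\phi$ has divergence $-\alpha e$. Therefore
\[
 \int\bigl(r^2|\nabla\phi|_A^2+2\lambda\phi\,z\cdot\nabla\phi\bigr)d\mu=\alpha\cQ(\phi)=\alpha\lambda,
\]
and so
\begin{equation}\label{poh}
 \int r^2|\nabla\phi|^2d\mu\le Cn .
\end{equation}

\smallskip\noindent\textbf{Step 3: a divergence-free tensor.}
For a function $g$ put
\[
 X[g]=r^2A\nabla g+pg\,z,\qquad h[g]=p(g+z\cdot\nabla g).
\]
Direct calculation gives
\begin{equation}\label{alg}
 z\cdot X[g]=r^2\Bigl(g+\frac{h[g]}q\Bigr),\qquad X[g]=r^2\nabla g+\Bigl(2g+\frac{p-2}p\,h[g]\Bigr)z .
\end{equation}
Let $X=X[\phi]$, $h=h[\phi]$ and $E_{ij}=\partial_jX_i-h\delta_{ij}$. By \eqref{stek},
\[
 \dv(r^{-m}X)=p\,r^{-m}(z\cdot\nabla\phi-\alpha\phi)\ \text{ in }H,\qquad X_n=(p-\lambda)\phi\ \text{ on }\partial H .
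\]
Together with \eqref{alg}, the first relation gives $\dv X=nh$. Hence $\tr E=0$ and $\partial_iE_{ij}=(n-1)\partial_jh$. Again by \eqref{alg},
\begin{equation}\label{Ez}
 z_iE_{ij}=\partial_j(z\cdot X)-X_j-hz_j=\frac{r^2}q\,\partial_jh .
\end{equation}
Since $m=(n-1)q$, we conclude that $\partial_i(r^{-m}E_{ij})=0$. Multiply by $X_j$ and integrate. With primes denoting tangential components,
\[
 \int\tr(E^2)\,d\nu=-\int\bigl(X'\cdot\nabla'X_n+E_{nn}X_n\bigr)d\mu .
\]
Insert $E_{nn}=(n-1)h-\dv'X'$ and integrate by parts on $\partial H$. There $y\cdot X'=z\cdot X-X_n$ and $m\,z\cdot X/r^2=m\phi+(n-1)h$. We obtain
\begin{align*}
 \int\tr(E^2)\,d\nu&=-\int\Bigl(2X'\cdot\nabla'X_n-m\phi X_n+m\frac{X_n^2}{r^2}\Bigr)d\mu\\
 &=(\lambda-p)\int\Bigl(2X'\cdot\nabla'\phi-m\phi^2-m(\lambda-p)\frac{\phi^2}{r^2}\Bigr)d\mu\le Cn(\lambda-p).
\end{align*}
The last step uses $|X||\nabla\phi|\le C(r^2|\nabla\phi|^2+\phi^2)$ and \eqref{poh}.

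Let $W=r^q/q$. Then $D^2W=r^{q-2}A^{-1}$ and $(D^2W)X=\nabla(r^q\phi)$. Differentiating the last identity shows that $(D^2W)(DX)$ is symmetric. Hence $A^{-1}E$ and $A^{-1/2}EA^{1/2}$ are symmetric. In the Hilbert--Schmidt norm, $\tr(E^2)=|A^{-1/2}EA^{1/2}|^2\ge c|E|^2$. Thus
\begin{equation}\label{Esmall}
 \int|E|^2d\nu\le Cn(\lambda-p).
\end{equation}

\smallskip\noindent\textbf{Step 4: conclusion.}
By \eqref{Ez} and $r\ge1$ we have $|\nabla h|\le q|E|$. Lemma~\ref{weights}(a) with $M=m+2$ and \eqref{Esmall} give a constant $h_0$ with
\[
 \int r^{-2}(h-h_0)^2d\nu\le C(\lambda-p).
\]
Now $|DX-h_0\mathrm{Id}|^2=|E|^2+n(h-h_0)^2$. Apply Lemma~\ref{weights}(a) with $M=m+4$ to each component of $X-h_0z$. This gives $b\in\R^n$ with
\[
 \int r^{-4}|X-h_0z-b|^2d\nu\le C(\lambda-p).
\]
The function $g=\phi-h_0/p-b\cdot z/r^2$ satisfies $X[g]=X-h_0z-b$ and $h[g]=h-h_0$. The two identities in \eqref{alg} therefore give first $\int r^{-2}g^2d\nu\le C(\lambda-p)$, and then $\int|\nabla g|^2d\nu\le C(\lambda-p)$. By Lemma~\ref{weights}(a), after subtracting a constant from $g$,
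\[
 \int r^{-2}g^2d\mu\le C(\lambda-p).
\]
Since $g\in\phi+\cT$, we have $\|g\|_{2,\mu}\ge1$ and $\cQ(g)\le2p\|g\|_{2,\mu}^2$. H\"older's inequality and Lemma~\ref{weights}(b) give
\[
 \|g\|_{2,\mu}^2\le\Bigl(\int r^{1/2}g^2d\mu\Bigr)^{4/5}\Bigl(\int r^{-2}g^2d\mu\Bigr)^{1/5}\le C\|g\|_{2,\mu}^{8/5}(\lambda-p)^{1/5}.
\]
Hence $\lambda-p\ge c$.\qed

\section{Nonlinear estimates near the trace bubbles}\label{s4}

\subsection{A disturbed spectral gap}

\begin{proposition}\label{disturbed}
There is $\eta_0=\eta_0(I)\in(0,\frac14)$ such that every admissible $\phi$ with $|\phi|\le\eta_0$ satisfies
\[
 \cE(1+\phi/p_*)\ge\frac{1+6\gamma}2\,\|\phi-\sP\phi\|_{2,\mu}^2 .
\]
\end{proposition}

\begin{proof}
Let $\delta>0$ be small. We choose $L$ and then $\eta_0\le\delta L$ in terms of $\delta$ and $I$. The constants $C$ below do not depend on these three parameters.

\smallskip\noindent\textbf{Step 1: a convex minorant.}
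The Hessian of $|\cdot|^p$ at $\hat z$ is $pA$. So there is $L>0$ such that $\G(f\hat z,\xi)\ge(1-\delta)\frac p2|\xi|_A^2$ whenever $|f-1|\le L$ and $|\xi|_A\le2L$. Let $\Gamma(t)=t^2$ for $0\le t\le L$, and $\Gamma(t)=2Lt-L^2$ for $t\ge L$. This function is convex and increasing, and
\[
 \min\{t^2,Lt\}\le\Gamma(t)\le\min\{t^2,2Lt\},\qquad\Gamma(kt)\le k^2\Gamma(t)\quad(k\ge1).
\]
By convexity of $\G$ in its second argument, $\G(f\hat z,\xi)\ge(1-\delta)\frac p2\Gamma(|\xi|_A)$ for all $\xi$. Writing $\xi_\phi=\frac rm|\nabla\phi|_A$, we get
\begin{equation}\label{EI}
 \cE(1+\phi/p_*)\ge\frac{1-\delta}{2p}\,\cI,\qquad\cI:=m^2\int\Gamma(\xi_\phi)\,d\nu .
\end{equation}

\smallskip\noindent\textbf{Step 2: smoothing.}
Let $\omega$ be a random vector such that $\omega-e_n$ has independent coordinates with density $\cos^2(\pi t/2)$ on $[-1,1]$. Then $\omega_n\ge0$ and $|\omega|\le2\sqrt n$. For $0\le t\le\delta$ set
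\[
 \Phi_t(z)=z+\frac{t|z|}m\,\omega,\qquad\tilde\phi=\mathbb E[\phi\circ\Phi_\delta].
\]
Each $\Phi_t$ is bi-Lipschitz and maps $H$ into $H$. Moreover $|\Phi_t(z)-z|\le C\delta|z|$, and $D\Phi_t-\mathrm{Id}$ has rank at most one and norm at most $C\delta$.

If $x=\Phi_t(z)$ and $\hat x=x/|x|$, then $|x|\le|z|(1+t\,\omega\cdot\hat x/m)$. Hence $|z|^{-m}\le|x|^{-m}e^{t\omega\cdot\hat x}$. By independence, $\mathbb Ee^{t\omega\cdot\hat x}\le e^{t+t^2/2}$ for each fixed $x$. Changing variables, we find that for all $F\ge0$
\begin{equation}\label{push}
 \mathbb E\int F\circ\Phi_t\,d\nu\le(1+C\delta)\int F\,d\nu .
\end{equation}
The chain rule gives $\xi_{\tilde\phi}\le(1+C\delta)\mathbb E[\xi_\phi\circ\Phi_\delta]$. By Jensen's inequality and \eqref{push},
\begin{equation}\label{jensen}
 m^2\int\Gamma(\xi_{\tilde\phi})\,d\nu\le(1+C\delta)\cI .
\end{equation}

Let $\rho$ be the density of $\omega$. Then $\tilde\phi(z)=\Psi(z,\delta r/m)$, where $\Psi(z,\sigma)=\int\phi(z+\sigma\omega)\rho(\omega)\,d\omega$. The variables $\partial_i\log\rho$ are independent and centered, with variance $\pi^2$. So $\int|e\cdot\nabla\rho|\le\pi$ for every unit vector $e$. Also $\int|\dv(\omega\rho)|\le5n$. Integration by parts gives $|\nabla_z\Psi|\le\pi\eta_0/\sigma$ and $|\partial_\sigma\Psi|\le5n\eta_0/\sigma$. Therefore $\xi_{\tilde\phi}\le C\eta_0/\delta$. Choose $\eta_0\le\delta L$ so small that $\xi_{\tilde\phi}\le L$. Then $\tilde\phi\in\cH$, and \eqref{jensen} reads
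\begin{equation}\label{Qtilde}
 \cQ(\tilde\phi)\le(1+C\delta)\cI .
\end{equation}

\smallskip\noindent\textbf{Step 3: the error.}
Let $g=\tilde\phi-\phi$ and $\bar\xi=\delta^{-1}\int_0^\delta\mathbb E[\xi_\phi\circ\Phi_t]\,dt$. Integrating in $t$ gives $|g|\le C\delta\sqrt n\,\bar\xi$, and also $|g|\le2\delta L$. Hence $g^2\le C\delta^2n\Gamma(\bar\xi)$. By Jensen's inequality and \eqref{push}, $m\int g^2d\nu\le C\delta^2\cI$.

Separating the cases $t\le L$ and $t>L$ shows that $|g|t\le g^2/\delta+2\delta\Gamma(t)$. So \eqref{ray} and \eqref{jensen} give
\[
 \|g\|_{2,\mu}^2\le Cm\int\bigl(g^2+|g|\xi_\phi+|g|\xi_{\tilde\phi}\bigr)d\nu\le C\delta\,\cI .
\]
Apply Theorem~\ref{gap} to $\tilde\phi$, and use \eqref{Qtilde} and the triangle inequality. This gives
\[
 (1+8\gamma)p\,\|\phi-\sP\phi\|_{2,\mu}^2\le(1+C\sqrt\delta)\,\cI .
\]
The claim follows from \eqref{EI} once $\delta=\delta(I)$ is small enough.
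\end{proof}

\subsection{Large perturbations}
For $t\ge0$ write $x=p_*(t-1)$ and define
\begin{equation}\label{JB}
 J(t)=\frac1\kappa\Bigl(t^{p_*}-1-\frac{p_*}p(t^p-1)\Bigr),\qquad B(t)=t^{p_*}-1-x .
\end{equation}
Both functions are nonnegative, and $\cF(f)\le\int J(f)\,d\mu$ by concavity of $s\mapsto s^{p/p_*}$. Differentiating twice shows that
\begin{equation}\label{small}
 J=\tfrac12x^2+O(|x|^3),\qquad B\asymp x^2\qquad(|x|\le\tfrac12).
\end{equation}
Fix $\eta=\eta(I)\in(0,\eta_0]$ such that $J\le\frac{1+\gamma}2x^2$ for $|x|\le2\eta$. Using the convexity of $B$, we have
\begin{equation}\label{large}
 1+|x|+t^{p_*}\le CB,\qquad B\le(1+|x|/p_*)^{p_*},\qquad J\le\frac{t^{p_*}+|x|}\kappa\qquad(|x|\ge\eta).
\end{equation}
Given an admissible $f\ge0$, put $x=p_*(f-1)$ and
\[
 O=\{|x|>\eta\},\qquad O'=\{|x|>(1+\gamma)\eta\},\qquad
 \cE_O=\kappa^{-2}\int_O\G\Bigl(f\hat z,-\frac r\alpha\nabla f\Bigr)d\nu .
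\]
In boundary integrals these sets are defined by the trace of $f$.

\begin{lemma}\label{tail}
For each $\Lambda\ge1$ there is $\eps_0=\eps_0(I,\Lambda)\in(0,1)$ such that $\int B(f)\,d\mu\le\eps_0$ implies
\[
 \cE_O\ge\int_{O'}\bigl(J(f)+\Lambda B(f)\bigr)d\mu-\frac{\mu(O)}\Lambda .
\]
\end{lemma}

\begin{proof}
We may assume $\mu(O)>0$.

\smallskip\noindent\textbf{Case 1: $p_*\le\bar p$.}
Let $a=p/N$ and $t_\eta=1+\eta/p_*$. Set $\psi(t)=(t^a-t_\eta^a)^{1/a}$ for $t>t_\eta$, and $\psi(t)=0$ otherwise. For $t>t_\eta$, the ratio $\chi=\psi(t)/t$ is less than $1$, and $\psi'(t)=\chi^{1-a}$. By homogeneity and \eqref{G2},
\[
 \G(\psi(t)\hat z,\psi'(t)\xi)=\chi^p\G(t\hat z,\chi^{-a}\xi)\le\G(t\hat z,\xi).
\]
By \eqref{G1}, $\G((2-t)\hat z,-\xi)\le C\G(t\hat z,\xi)$ for $\frac12\le t\le1$. So, for a small $b=b(I)>0$, the function
\[
 h=\psi(f)+b\,\psi\bigl(2-\max\{f,\tfrac12\}\bigr)
\]
satisfies $\cE(h)\le\cE_O$. It vanishes off $O$, it is at most $1+f$, and it is at least $c(1+f)$ on $O'$. By \eqref{large}, $\int h^{p_*}d\mu\le C\eps_0$. Thus $\Lambda_0:=-\log\int h^{p_*}d\mu$ is as large as we wish.

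We have $\|h\|_{p_*,\mu}^p=e^{\kappa\Lambda_0}\int h^{p_*}d\mu$. Applying \eqref{rep} to $h$ gives
\[
 \cE_O\ge\cF(h)\ge\int_O\bigl(\Theta(h)+\Lambda_0h^{p_*}\bigr)d\mu,\qquad\Theta(t):=\frac{p_*}{p\kappa}(t^{p_*}-t^p).
\]
The function $\Theta$ satisfies
\[
 \frac{p_*^2}p\,t^p\log t\le\Theta(t)\le\frac{p_*^2}p\,t^{p_*}\log t,\qquad
 t\Theta'(t)=p\Theta(t)+\frac{p_*^2}p\,t^{p_*},\qquad J\le\Theta+\frac{p_*}p .
\]
By the first of these bounds, $\Theta(h)+\Lambda_0h^{p_*}\ge-1/\Lambda$ everywhere once $\Lambda_0$ is large.

We claim that $J(f)-\Theta(h)\le C(1+f)^{p_*}$. For $f\le4$ this holds because $J(f)\le C$ and $\Theta\ge-C$. For $f\ge4$ we have $0\le\log(f/h)\le Cf^{-a}$, and so
\[
 \Theta(f)-\Theta(h)\le Cf^{p_*}(1+\log f)f^{-a}\le Cf^{p_*}.
\]
This proves the claim. On $O'$ it gives
\[
 \Theta(h)+\Lambda_0h^{p_*}\ge J(f)+(c\Lambda_0-C)(1+f)^{p_*}\ge J(f)+\Lambda B(f)
\]
for large $\Lambda_0$, as required.

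\smallskip\noindent\textbf{Case 2: $p_*>\bar p$.}
Now $n\le C$, so $J\le CB$ on $O'$ by \eqref{large}. We may therefore assume $\cE_O\le(C+\Lambda)\eps_0$. For a large $k=k(I,\Lambda)$ set
\[
 h=1+\frac k{p_*}\Bigl(\bigl|\max\{x,-p_*/2\}\bigr|-\eta\Bigr)_+ .
\]
Where $\nabla h\ne0$ we have $f/2\le h\le2kf$ and $\nabla h=\pm k\nabla f$. So \eqref{G1} and \eqref{rep} give
\begin{equation}\label{FkN}
 \cF(h)\le\cE(h)\le Ck^N\cE_O .
\end{equation}
Put $T=\int(h^{p_*}-1)\,d\mu\ge0$. Then
\begin{equation}\label{logT}
 \cF(h)\ge\kappa\cF(h)\ge\log(1+T)-\frac{p_*}p\int(h^p-1)\,d\mu .
\end{equation}
By \eqref{large} and $p_*\ge2p$, we have $p_*(h^p-1)\le C_k|x|(1+|x|/p_*)^{p-1}\le C_kB(f)$ on $O$, and $h=1$ off $O$. Hence \eqref{FkN} and \eqref{logT} give $T\le C_{k,\Lambda}\eps_0\le\frac12$ for small $\eps_0$.

Use $\log(1+T)\ge T-T^2$ and $\frac{p_*}p(h^p-1)\le2(h^{p_*/2}-1)$ in \eqref{logT}. This gives
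\[
 \cF(h)\ge\int_O\bigl((h^{p_*/2}-1)^2-Th^{p_*}\bigr)d\mu .
\]
The integrand is always at least $-2T$. It is at least $h^{p_*}/16$ where $h^{p_*}\ge16$.

On $O'$ we have $h\ge1+k\gamma|x|/(2p_*)$. If $k\gamma\ge2$, the ratio of this bound to $1+|x|/p_*$ is nondecreasing in $|x|$. Evaluating the ratio at $|x|=\eta$ and using $p_*>\bar p\ge N+1$, we obtain on $O'$
\[
 h^{p_*}\ge e^{-1}\Bigl(1+\frac{k\gamma\eta}{2\bar p}\Bigr)^{\bar p}\Bigl(1+\frac{|x|}{p_*}\Bigr)^{p_*}\ge ck^{N+1}B(f).
\]
For large $k$ this is at least $16$. Thus \eqref{FkN} gives $\cE_O\ge ck\int_{O'}B(f)\,d\mu-CT\mu(O)$. It remains to choose $k$ large and then $\eps_0$ small.
\end{proof}

\subsection{Local stability}
For $u\ge0$ with nonzero trace, define
\[
 \cR(u)=\frac{\|\nabla u\|_p^p}{S^p\|u\|_{p_*}^p}\ge1,\qquad\beta(u)=p_*\log\frac{\|u\|_{p_*}}{\Pi(u)}\ge0 .
\]
Both quantities are invariant under positive multiples, tangential translations and dilations centered on the boundary.

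\begin{proposition}\label{local}
There are $\beta_0,c_1\in(0,1)$, depending only on $I$, such that
\[
 \cR(u)-1\ge c_1\frac\kappa{p_*}\,\beta(u)\qquad\text{if }u\ge0\text{ and }\beta(u)\le2\beta_0 .
\]
\end{proposition}

\begin{proof}
When the parameters of $w$ leave every compact set, $w^{p_*-1}$ tends weakly to zero in the dual of $L^{p_*}(\partial H)$. So the supremum defining $\Pi(u)$ is attained. By invariance we may assume that it is attained at a multiple of $U$, and that $u=Uf$ with $\int f\,d\mu=1$. Differentiating in the parameters gives $\int fY_a\,d\mu=0$. With $x=p_*(f-1)$, we therefore have
\[
 \sP x=0,\qquad\int B(f)\,d\mu=\|f\|_{p_*,\mu}^{p_*}-1=e^{\beta(u)}-1 .
\]
Let $\phi=\max\{-\eta,\min\{x,\eta\}\}$ and $\mathcal N=\int_{O'}B(f)\,d\mu$. For small $\beta_0$ we have $\mathcal N\le1$. Note that $\cE(f)=\cE(1+\phi/p_*)+\cE_O$ and $\sP\phi=-\sP(x-\phi)$.

Off $O'$ we have $|x-\phi|\le\gamma|\phi|$. On $O'$ we have $|x-\phi|^\ell\le CB(f)$ by \eqref{large}, with $\ell$ as in Lemma~\ref{moments}. Hence
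\[
 \|\sP\phi\|_{2,\mu}^2\le2\gamma^2\|\phi\|_{2,\mu}^2+C\mathcal N^{2/\ell}\le2\gamma^2\|\phi\|_{2,\mu}^2+C\mathcal N .
\]
Proposition~\ref{disturbed} now gives $\cE(1+\phi/p_*)\ge\frac{1+5\gamma}2\|\phi\|_{2,\mu}^2-C\mathcal N$.

Off $O'$ we have $J(f)\le\frac12(1+\gamma)^3\phi^2\le\frac{1+4\gamma}2\phi^2$. Also $\mu(O)\le\eta^{-2}\|\phi\|_{2,\mu}^2$. Adding the estimate of Lemma~\ref{tail}, we find
\[
 \cE(f)-\cF(f)\ge\cE(f)-\int J(f)\,d\mu\ge\Bigl(\frac\gamma2-\frac1{\Lambda\eta^2}\Bigr)\|\phi\|_{2,\mu}^2+(\Lambda-C)\mathcal N .
\]
Fix $\Lambda=\Lambda(I)$ large, and then $\beta_0$ with $e^{2\beta_0}-1\le\eps_0$. By \eqref{small}, the right-hand side is at least $c\int B(f)\,d\mu\ge c\beta(u)$. The claim follows from \eqref{rep}, because $\|f\|_{p_*,\mu}^p\le e^{2\beta_0}$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{grad}}\label{s5}

We use the following classification theorem.

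\begin{theorem}[Zhou {\cite[Theorem 1.1]{Zh}}]\label{zhou}
Let $n\ge2$ and $1<p<n$. Suppose that $u\in\dot W^{1,p}$ is positive in the half-space and satisfies
$\int_H|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int_{\partial H}u^{p_*-1}\varphi$
for all $\varphi\in C_c^\infty(\R^n)$. Then $u\in\cM$.
\end{theorem}

For $u\ge0$ with nonzero trace, let $\tau(u)$ be the supremum of $t|K|^{1/p_*}$ over all $t>0$ and all cubes $K\subset\partial H$ with $|K\cap\{u>t\}|>|K|/2$. Testing with a bubble centered at $K$, whose scale is the side of $K$, shows that $0<\tau(u)\le C_{n,p}\Pi(u)$. The next lemma uses Maz'ya's truncation method.

\begin{lemma}\label{conc}
For $t\ge0$,
\[
 \int_{\partial H\cap\{u>te^{2/p_*}\}}u^{p_*}\le C_n\,p_*^p\,\tau(u)^{p_*-p}\int_{\{u>t\}}|\nabla u|^p .
\]
\end{lemma}

\begin{proof}
Let $t_j=e^{j/p_*}$ for $j\in\mathbb Z$, and $u_j=\min\{(u-t_j)_+,t_{j+1}-t_j\}$. Tile $\partial H$ by cubes $K$ of measure $2(\tau(u)/t_j)^{p_*}$. Then $u_j$ vanishes on at least half of each $K$. The Poincar\'e trace inequality in the $n$-cube $K^+$ above $K$ gives $\int_Ku_j^p\le C_n|K|^\kappa\int_{K^+}|\nabla u_j|^p$. Since $t_{j+1}-t_j\ge t_j/p_*$ and $\kappa p_*=p_*-p$, summing over the cubes yields
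\[
 t_j^{p_*}\,|\partial H\cap\{u>t_{j+1}\}|\le C_n\,p_*^p\,\tau(u)^{p_*-p}\int_{\{t_j<u<t_{j+1}\}}|\nabla u|^p .
\]
The left-hand side is at least $e^{-2}\int_{\partial H\cap\{t_{j+1}<u\le t_{j+2}\}}u^{p_*}$. Sum over all $j$ with $t_j\ge t$.
\end{proof}

\begin{proposition}[Global-to-local reduction]\label{global}
If $u\ge0$ and $\beta(u)\ge\beta_0$, then $\cR(u)-1\ge c_1\kappa\beta_0/p_*$.
\end{proposition}

\begin{proof}
Here $n$ and $p$ are fixed. Let $\cR_0$ be the infimum of $\cR$ over these functions, and suppose that $\cR_0<1+c_1\kappa\beta_0/p_*$. Take a minimizing sequence with $\|u_k\|_{p_*}=1$. By Proposition~\ref{local}, $\beta(u_k)>2\beta_0$ for large $k$. Lemma~\ref{conc} with $t=0$ gives $\Pi(u_k)\ge c_{n,p}$. After translations and dilations, a subsequence converges weakly in $\dot W^{1,p}$ to some $u\ge0$ with nonzero trace.

The maps $v\mapsto\|v\|_{p_*}$ and $v\mapsto\Pi(|v|)$ are Lipschitz on $\dot W^{1,p}$. So $\beta(|v|)\ge\beta_0$ on a ball around $u_k$ whose radius does not depend on $k$. On that ball $\cR(v)=\cR(|v|)\ge\cR_0$. Ekeland's principle \cite{Ek} gives $v_k$ with $\|\nabla(v_k-u_k)\|_p\to0$ and
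\begin{equation}\label{PS}
 \int_H|\nabla v_k|^{p-2}\nabla v_k\cdot\nabla\varphi-\cR_0S^p\int_{\partial H}|v_k|^{p_*-2}v_k\varphi=o(1)\|\nabla\varphi\|_p
\end{equation}
uniformly in $\varphi$.

As in \cite{BM}, take $\varphi=\zeta\,\max\{-1,\min\{v_k-u,1\}\}$ with $0\le\zeta\in C_c^\infty(\overline H)$. The truncated factor tends to zero weakly in $W^{1,p}_{\rm loc}(\overline H)$. It also tends to zero strongly in every $L^s_{\rm loc}$, $s<\infty$, both in $\overline H$ and on $\partial H$. Hence
\[
 \int_{\{|v_k-u|<1\}}\zeta\,\bigl(|\nabla v_k|^{p-2}\nabla v_k-|\nabla u|^{p-2}\nabla u\bigr)\cdot\nabla(v_k-u)\to0 .
\]
By strict monotonicity, $\nabla v_k\to\nabla u$ almost everywhere along a subsequence. So $u$ solves \eqref{PS} with right-hand side zero, and $u>0$ in $H$ by Harnack's inequality. Theorem~\ref{zhou}, applied to a multiple of $u$, shows that $u\in\cM$.

Testing the equation with $u$ gives $S^p\|u\|_{p_*}^p=\|\nabla u\|_p^p=\cR_0S^p\|u\|_{p_*}^{p_*}$. Thus $\|u\|_{p_*}^{p_*}=\cR_0^{-1/\kappa}$. Choosing $w=u/\|u\|_{p_*}$ in the definition of $\Pi$ gives $\liminf\Pi(u_k)\ge\|u\|_{p_*}$. Therefore
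\[
 2\beta_0\le\limsup\beta(u_k)\le\frac{\log\cR_0}\kappa\le\beta_0,
\]
which is a contradiction.
\end{proof}

One more estimate is needed for uniformity as $p\uparrow n$.

\begin{lemma}\label{conformal}
If $p_*>\bar p$, $u\ge0$ and $\|u\|_{p_*}=1$, then $1-\Pi(u)\le C\sigma$, where $\sigma=\cR(u)-1+1/p_*$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is small. By \eqref{near}, we have $n\le C$, $p\ge\frac74$, $Z\asymp1$ and $S^p\asymp p_*^{1-p}$. Applying \eqref{trace} to $\min\{u,t\}$ gives
\begin{equation}\label{top}
 \int_{\{u>t\}}|\nabla u|^p\le Cp_*^{1-p}\bigl(\cR(u)-\|\min\{u,t\}\|_{p_*}^p\bigr).
\end{equation}
Choose $t_0>0$ such that both $\{u\le t_0\}$ and $\{u\ge t_0\}$ carry at least half of $\int_{\partial H}u^{p_*}$. Put $t=t_0e^{-3/p_*}$. Then $\|\min\{u,t\}\|_{p_*}^{p_*}\ge e^{-3}/2$, so the right-hand side of \eqref{top} is at most $Cp_*^{1-p}\sigma$. Lemma~\ref{conc} gives $\frac12\le Cp_*\sigma\,\tau(u)^{p_*-p}$, and hence $\tau(u)\ge1-C\sigma$.

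Let $K_j\subset\partial H$ be the cube of side $2^j$ centered at $e_n$. After a translation and a dilation, $u>t_1:=1-C\sigma$ on at least half of $K_0$. For $\sigma\le s<t_1$, the function $g=\min\{(t_1-u)_+,s\}$ vanishes on half of $K_0$. Inequality \eqref{top} with $t=t_1-s$ gives $\|\nabla g\|_p^p\le Cp_*^{1-p}s$.

Since $n-\frac14\le p<n$, the Sobolev--Poincar\'e trace inequality shows that, for $j\ge0$, the mean oscillation of $g$ on $K_j$ in the $L^{2p}$ sense is at most $C\|\nabla g\|_p$. Telescoping the averages and using $m\ge n$, we get
\[
 \int g^{2p}d\mu\le C\sum_{j\ge0}2^{-jn}\int_{K_j}g^{2p}\le C\sum_{j\ge0}2^{-j}(j+1)^{2p}\|\nabla g\|_p^{2p}\le C(p_*^{1-p}s)^2 .
\]
Therefore $\mu(\{u\le t_1-s\})\le C(p_*s)^{2-2p}\le C(p_*s)^{-3/2}$. Integrating in $s$ gives $\int(t_1-u)_+d\mu\le C\sigma$. Since $U\le1$,
\[
 \Pi(u)\ge Z^{1/p_*}\int\frac uU\,d\mu\ge Z^{1/p_*}(t_1-C\sigma)\ge1-C\sigma.\qedhere
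\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the trace of $u$ vanishes, then $\cD(u)=\cB(u)$. Suppose next that $u\ge0$ and $\|u\|_{p_*}=1$. We claim that
\begin{equation}\label{goal}
 \cR(u)-1\ge c\kappa\bigl(1-\Pi(u)^p\bigr).
\end{equation}
If $\beta(u)\le\beta_0$, this follows from Proposition~\ref{local}, because $1-\Pi(u)^p\le p\beta(u)/p_*$. Otherwise Proposition~\ref{global} gives $\cR(u)-1\ge c\kappa/p_*$, which proves \eqref{goal} when $p_*\le\bar p$. When $p_*>\bar p$, it shows that $1/p_*\le C(\cR(u)-1)$, and \eqref{goal} follows from Lemma~\ref{conformal}.

By \eqref{BPi}, inequality \eqref{goal} says that $\cD(u)\ge c\kappa(\cB(u)-\cD(u))$. So $\cB(u)\le Cn\cD(u)$ for all $u\ge0$.

In general write $u=u_+-u_-$, and set $a=S^p\|u_+\|_{p_*}^p$ and $b=S^p\|u_-\|_{p_*}^p$. We may assume $a\ge b$. Then
\[
 \cD(u)-\cD(u_+)-\cD(u_-)=a+b-\bigl(a^{p_*/p}+b^{p_*/p}\bigr)^{p/p_*}\ge(2-2^{1-\kappa})b\ge\kappa b,
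\]
because the middle expression is nondecreasing in $a$. Since $V(\nabla u)=V(\nabla u_+)-V(\nabla u_-)$ almost everywhere, \eqref{G1} gives
\[
 \cB(u)\le C\bigl(\cB(u_+)+\|\nabla u_-\|_p^p\bigr)=C\bigl(\cB(u_+)+\cD(u_-)+b\bigr)\le Cn\cD(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grad}]
The derivation of \eqref{BPi} shows that the infimum defining $\cB(u)$ may be restricted to bubbles with $\|\nabla v\|_p\le\|\nabla u\|_p$. If $p\ge2$, then \eqref{G1} gives $\|\nabla(u-v)\|_p^p\le C\int\G(\nabla v,\nabla u-\nabla v)$. If $p<2$, then \eqref{G1} and H\"older's inequality give
\[
 \|\nabla(u-v)\|_p^2\le C\|\nabla u\|_p^{2-p}\int\G(\nabla v,\nabla u-\nabla v).
\]
In both cases $\cB(u)\ge c\|\nabla u\|_p^p\,d_{\rm T}(u)^{\max\{2,p\}}$. Also
\[
 \frac{\cD(u)}{\|\nabla u\|_p^p}=1-\Bigl(1+\frac{\delta_{\rm T}(u)}S\Bigr)^{-p}\le\frac{p\,\delta_{\rm T}(u)}S .
\]
Theorem~\ref{main} now gives the lower bound.

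For the upper bound we use the usual two-bubble example. Fix a bubble $w$ with $\|w\|_{p_*}=1$, and let $u_k=w+w(\cdot-ke_1)$. Then $\|\nabla u_k\|_p^p\to2S^p$ and $\|u_k\|_{p_*}^{p_*}\to2$. So $\delta_{\rm T}(u_k)/S\to2^{\kappa/p}-1\le\kappa/p$.

Let $(v_k)$ be a bounded sequence of bubbles. The scales and centers of $v_k$ and of $v_k(\cdot+ke_1)$ cannot both stay in a compact set. Along a subsequence, one of the two sequences therefore tends weakly to zero. Weak lower semicontinuity then gives $\liminf\|\nabla(u_k-v_k)\|_p\ge S$. Hence $\liminf d_{\rm T}(u_k)\ge2^{-1/p}$, and
\[
 \mathsf C(n,p)\le2^{\max\{2,p\}/p}\,\frac\kappa p\le\frac{4(p-1)}{p(n-1)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{BoL} S. G. Bobkov and M. Ledoux, \emph{Weighted Poincar\'e-type inequalities for Cauchy and other convex measures}, Ann. Probab. 37 (2009), 403--427.
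\bibitem{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.
\bibitem{BL} H. Brezis and E. H. Lieb, \emph{Sobolev inequalities with remainder terms}, J. Funct. Anal. 62 (1985), 73--86.
\bibitem{CLT} L. Chen, G. Lu and H. Tang, \emph{Optimal asymptotic lower bound for stability of fractional Sobolev inequality and the stability of log-Sobolev inequality on the sphere}, arXiv:2312.11787.
\bibitem{CFMP} A. Cianchi, N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp Sobolev inequality in quantitative form}, J. Eur. Math. Soc. 11 (2009), 1105--1139.
\bibitem{CFR} G. Ciraolo, A. Figalli and A. Roncoroni, \emph{Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones}, Geom. Funct. Anal. 30 (2020), 770--803.
\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025).
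\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.
\bibitem{Es} J. F. Escobar, \emph{Sharp constant in a Sobolev trace inequality}, Indiana Univ. Math. J. 37 (1988), 687--698.
\bibitem{FN} A. Figalli and R. Neumayer, \emph{Gradient stability for the Sobolev inequality: the case $p\ge2$}, J. Eur. Math. Soc. 21 (2019), 319--354.
\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, \emph{Sharp gradient stability for the Sobolev inequality}, Duke Math. J. 171 (2022), 2407--2459.
\bibitem{Ho} P. T. Ho, \emph{A note on the Sobolev trace inequality}, Proc. Amer. Math. Soc. 150 (2022).
\bibitem{MZZ} X.-N. Ma, Yitian Zhang and Yang Zhou, \emph{Sharp gradient stability for the Sobolev trace inequality}, arXiv:2607.17588.
\bibitem{MN} F. Maggi and R. Neumayer, \emph{A bridge between Sobolev and Escobar inequalities and beyond}, J. Funct. Anal. 273 (2017), 2070--2106.
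\bibitem{Na} B. Nazaret, \emph{Best constant in Sobolev trace inequalities on the half-space}, Nonlinear Anal. 65 (2006), 1977--1985.
\bibitem{Ne} R. Neumayer, \emph{A note on strong-form stability for the Sobolev inequality}, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem{SZ} J. Serrin and H. Zou, \emph{Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.
\bibitem{YZ} B. Yu and Yang Zhou, \emph{Sharp one-bubble critical-point stability and global compactness for the Sobolev trace inequality}, arXiv:2607.21429.
\bibitem{ZZZ} Yingfang Zhang, Yuxuan Zhou and W. Zou, \emph{Sharp quantitative stability for the fractional Sobolev trace inequality}, arXiv:2312.01766.
\bibitem{Zh} Yang Zhou, \emph{Classification theorem for positive critical points of Sobolev trace inequality}, arXiv:2402.17602.
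\bibitem{ZZ} Yuxuan Zhou and W. Zou, \emph{Gradient stability for the Sobolev inequality with optimal dimensional dependence}, arXiv:2611.16946.
\end{thebibliography}
\end{document}
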